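\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title{Orthogonal complex hyperbolic arrangements, graph groups, and the monodromy kernel of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the kernel of the complex hyperbolic monodromy of smooth cubic surfaces is not a graph group (right-angled Artin group), even virtually. The same holds for the fundamental group of the complement of any connected orthogonal arrangement in the ball that is invariant under a lattice. On the other hand, we prove that the group of every orthogonal arrangement is residually a finite $p$-group, for every prime $p$.
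\end{abstract}

\maketitle

\section{Introduction}

Several classical moduli spaces are complements of totally geodesic divisors in ball quotients. The basic example is the moduli space $\calC$ of smooth cubic surfaces. Allcock, Carlson and Toledo \cite{ACT} constructed an isomorphism of orbifolds
\begin{equation}\label{equ:period}
\calC\cong(\BB^4\setminus\calH)/\Gamma,
\end{equation}
where $\Gamma$ is an arithmetic lattice and $\calH$ is an infinite union of complex hyperplanes. This gives an exact sequence
\begin{equation}\label{equ:sequence}
1\longrightarrow K_{\rm cub}\longrightarrow\pi_1^{\rm orb}(\calC)\longrightarrow\Gamma\longrightarrow1,\qquad K_{\rm cub}=\pi_1(\BB^4\setminus\calH).
\end{equation}
Presentations of the middle group were found in \cite{Lib,Loo}. Much less is known about the kernel, which is not finitely generated.

Any two hyperplanes in $\calH$ are disjoint or meet at right angles. A locally finite family $\calA$ of complex hyperplanes in $\BB^n$ with this property is called an \emph{orthogonal arrangement}. We write $\calH$ for its union, $M=\BB^n\setminus\calH$ for the complement, and $K=\pi_1(M)$. In \cite{ACTorth} it was shown that $K$ has a presentation whose generators $\gamma_i$ are meridians of the hyperplanes, and whose relators have the form
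\begin{equation}\label{equ:relators}
[\gamma_i,\;l_{ij}\gamma_jl_{ij}^{-1}]
\end{equation}
for certain words $l_{ij}$. This raises the question of whether a better choice of generators removes the $l_{ij}$. In other words, is $K$ a \emph{graph group}, with one generator for each vertex of a possibly infinite graph and one commutation relation for each edge? The answer is yes if the hyperplanes are pairwise disjoint, since $K$ is then free.

Our main result is that the answer is no whenever the arrangement is connected and comes from a ball quotient. To state it, we say that a group is \emph{obstructed} if it has a triple Massey product of rational classes of degree one that is defined and does not contain zero. Graph groups are never obstructed, see Lemma~\ref{lem:graph}.

\begin{teo}\label{teo:lattice}
Let $n\ge2$, and let $\calA$ be a non-empty orthogonal arrangement in $\BB^n$ that is invariant under a lattice in $\operatorname{PU}(n,1)$. If $\calH$ is connected, then every subgroup of finite index in $K$ is obstructed. In particular, no such subgroup is a graph group, and $M$ is not formal.
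\end{teo}

The arrangement in \eqref{equ:period} is connected by \cite[\S3]{BFJS}. For cubic surfaces we can say more. Let $\sigma\in\pi_1^{\rm orb}(\calC)$ be a meridian of the discriminant, so that $K_{\rm cub}$ is the normal closure of $\sigma^6$.

\begin{teo}\label{teo:cubic}
Every subgroup of $K_{\rm cub}$ that contains a non-zero power of each conjugate of $\sigma^6$ is obstructed. In particular, for no $N\ge1$ is the normal closure of $\sigma^{6N}$ in $\pi_1^{\rm orb}(\calC)$ a graph group.
\end{teo}

The phenomenon is not caused by having infinitely many hyperplanes. This contrasts with finite arrangements in $\CC^n$, whose complements are formal by Brieskorn's theorem \cite{Bri}.

\begin{teo}\label{teo:seven}
There is an orthogonal arrangement of seven lines in $\BB^2$ for which every subgroup of finite index in $K$ is obstructed.
\end{teo}

Theorems \ref{teo:lattice} and \ref{teo:seven} are proved in \S\ref{sec:cycles}, and Theorem~\ref{teo:cubic} in \S\ref{sec:cubic}.

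Graph groups are residually finite $p$-groups for every prime $p$, see \cite{DK}. Although $K$ is usually not covered by this result, the conclusion holds for it without any hypothesis on the arrangement.

\begin{teo}\label{teo:residual}
For every orthogonal arrangement in $\BB^n$ and every prime $p$, the group $K$ is residually a finite $p$-group.
\end{teo}

The proof is given in \S\ref{sec:residual}. It rests on Allcock's curvature theorem for branched covers \cite{All}. Theorem~\ref{teo:residual} concerns only the kernel. It does not decide whether $\pi_1^{\rm orb}(M/\Gamma)$ is residually finite for a general lattice $\Gamma$, a problem discussed in \cite{Bel}.

The closest earlier work is on mapping class groups. Dahmani \cite{Dah} found presentations by commutation relations for normal closures of large powers of Dehn twists. Brendle and Margalit \cite{BM} proved that normal subgroups containing an element of small support are rigid, which prevents them from being graph groups. Other normal subgroups are graph groups, by Clay, Mangahas and Margalit \cite{CMM}. The rigidity proof relies on complexes of curves. Our obstruction is instead a linking number, and it already appears in three-step nilpotent quotients.

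\section{The set-up, and the obstruction}\label{sec:setup}

We regard $\BB^n$ as the unit ball in $\CC^n$, so that each hyperplane $H$ is the zero set of an affine function $\ell_H$. If a point is moved to the origin, the members of $\calA$ through it become coordinate hyperplanes after a unitary transformation. Hence every point has a small neighbourhood $U$ for which $\pi_1(U\cap M)$ is free abelian on the meridians of the hyperplanes through that point.

The winding number of $\ell_H$ is a homomorphism $\chi_H\colon K\to\ZZ$. It takes the value $1$ on the meridians of $H$ and the value $0$ on all other meridians.

\begin{lem}\label{lem:cup}
If $H,H'\in\calA$ are disjoint, then $\chi_H\cup\chi_{H'}=0$ in $H^2(K,\ZZ)$.
\end{lem}

\begin{proof}
Both classes are restrictions of classes on $M'=\BB^n\setminus(H\cup H')$. The ball and the two hyperplanes are contractible, so the Thom isomorphism gives
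\[
H^2(M')\cong H^3(\BB^n,M')\cong H^1(H\sqcup H')=0.
\]
The product therefore vanishes in $H^2(M)$, and $H^2(K)\to H^2(M)$ is injective.
\end{proof}

Let $U_4$ be the group of upper unitriangular $4\times4$ matrices over $\QQ$. Let $G$ be a group and $\alpha_1,\alpha_2,\alpha_3\in H^1(G,\QQ)$, with $\alpha_1\cup\alpha_2=\alpha_2\cup\alpha_3=0$. By Dwyer's theorem \cite{Dwy}, the Massey product $\langle\alpha_1,\alpha_2,\alpha_3\rangle$ contains zero if and only if there is a homomorphism $G\to U_4$ whose entries in positions $(1,2),(2,3),(3,4)$ are $\alpha_1,\alpha_2,\alpha_3$. We call such a homomorphism a \emph{lift} of the triple. The following is well known, and we include the proof in order to allow infinite graphs.

\begin{lem}\label{lem:graph}
Graph groups are not obstructed.
\end{lem}

\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_3$ be as above. For a generator $v$ put
\[
X_v=\alpha_1(v)E_{12}+\alpha_2(v)E_{23}+\alpha_3(v)E_{34}.
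\]
If $u$ and $v$ span an edge, then the two entries $(1,3)$ and $(2,4)$ of $[X_u,X_v]$ are the values of $\alpha_1\cup\alpha_2$ and $\alpha_2\cup\alpha_3$ on the torus defined by $u$ and $v$. These vanish, and all other entries are zero in any case. Hence $v\mapsto\exp X_v$ is a lift.
\end{proof}

We now describe the configuration that prevents a lift from existing.

\begin{dfn}
Let $\chi,\psi\colon G\to\ZZ$ be homomorphisms. A \emph{twisted chain} for $(\chi,\psi)$ consists of elements $a_0,\dots,a_r,w\in G$ such that
\begin{itemize}
\item[(i)] $a_{i-1}$ commutes with $a_i$ for $1\le i\le r$;
\item[(ii)] $\chi(a_i)=0$ and $\psi(a_i)\ne0$ for all $i$;
\item[(iii)] $a_r=wa_0w^{-1}$ and $\chi(w)\ne0$.
\end{itemize}
\end{dfn}

\begin{pro}\label{pro:chain}
Suppose that $\chi\cup\psi=0$ and that $G$ contains a twisted chain for $(\chi,\psi)$. Then $\langle\psi,\chi,\psi\rangle$ does not contain zero, so that $G$ is obstructed. Every subgroup of finite index in $G$ is obstructed as well.
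\end{pro}

\begin{proof}
Assume that $(\psi,\chi,\psi)$ has a lift, and write $g_{jk}$ for the entries of the image of $g\in G$. For $a$ with $\chi(a)=0$ and $\psi(a)\neq0$ we set
\[
I(a)=\frac{a_{13}-a_{24}}{\psi(a)}.
\]
If two such elements $a,b$ commute, then comparing the $(1,4)$ entries of $ab$ and $ba$ gives
\[
\psi(a)b_{24}+a_{13}\psi(b)=\psi(b)a_{24}+b_{13}\psi(a),
\]
which says that $I(a)=I(b)$. Hence $I(a_r)=I(a_0)$.

On the other hand, let $a'=waw^{-1}$. Comparing the $(1,3)$ and $(2,4)$ entries of $a'w=wa$ gives
\[
a'_{13}=a_{13}-\psi(a)\chi(w),\qquad a'_{24}=a_{24}+\psi(a)\chi(w).
\]
Therefore $I(a_r)=I(a_0)-2\chi(w)$, contradicting $\chi(w)\ne0$.

Now let $G'\subset G$ have finite index, and choose $N\ge1$ such that $g^N\in G'$ for all $g\in G$. The chains $w^ja_0w^{-j},\dots,w^ja_rw^{-j}$ for $0\le j<N$ concatenate to a chain from $a_0$ to $w^Na_0w^{-N}$. The $N$-th powers of its members, together with $w^N$, form a twisted chain in $G'$. The cup product of the restrictions of $\chi$ and $\psi$ is still zero, so the first part applies to $G'$.
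\end{proof}

\section{Linked cycles of hyperplanes}\label{sec:cycles}

Twisted chains arise when a cycle of hyperplanes winds around a further hyperplane without meeting it.

\begin{pro}\label{pro:cycle}
Let $H\in\calA$, and let $H_1,\dots,H_r\in\calA$ be disjoint from $H$. Suppose that $\lambda=\lambda_1\cdots\lambda_r$ is a loop, with $\lambda_i$ a path in $H_i$, along which $\ell_H$ has non-zero winding number. Then every subgroup of finite index in $K$ is obstructed.
\end{pro}

\begin{proof}
Let $\lambda_i$ run from $p_{i-1}$ to $p_i$, where $p_r=p_0$, and put $H_{r+1}=H_1$. Choose a small ball $U_i$ about $p_i$ that meets only the hyperplanes through $p_i$, and a point $q_i\in U_i\cap M$, with $U_r=U_0$ and $q_r=q_0$. In particular $U_i$ misses $H$.

The set of points of $H_i$ lying on no other hyperplane is connected and dense in $H_i$. Take a path in this set from $U_{i-1}$ to $U_i$, push it slightly off $H_i$, and join its ends to $q_{i-1}$ and $q_i$ inside $U_{i-1}\cap M$ and $U_i\cap M$. We obtain a path $\lambda_i'$ in $M$. Transport along $\lambda_i'$ takes the meridian of $H_i$ in $\pi_1(U_{i-1}\cap M)$ to the meridian of $H_i$ in $\pi_1(U_i\cap M)$.

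Let $a_i\in K=\pi_1(M,q_0)$ be the meridian of $H_{i+1}$ in $U_i\cap M$, joined to $q_0$ by $\lambda_1'\cdots\lambda_i'$. By the previous paragraph, $a_{i-1}$ and $a_i$ both come from the abelian group $\pi_1(U_i\cap M)$, so they commute. Moreover $a_r=wa_0w^{-1}$, where $w=[\lambda_1'\cdots\lambda_r']$. Since the $H_i$ and $U_i$ are convex and miss $H$, the loop $w$ is freely homotopic to $\lambda$ in $\BB^n\setminus H$. Thus $\chi_H(w)\ne0$.

Let $\psi$ be the sum of the $\chi_{H'}$ over the distinct hyperplanes $H'$ among $H_1,\dots,H_r$. Then $\psi(a_i)=1$ and $\chi_H(a_i)=0$, so we have a twisted chain for $(\chi_H,\psi)$. Lemma~\ref{lem:cup} gives $\chi_H\cup\psi=0$, and Proposition~\ref{pro:chain} applies.
\end{proof}

We start with the finite example.

\begin{proof}[Proof of Theorem~\ref{teo:seven}]
Let $x,y$ be coordinates on $\BB^2$, put $\theta_j=\pi j/3$, and consider the lines
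\[
H=\{x+iy=0\},\qquad H_j=\{x\cos\theta_j+y\sin\theta_j=1/\sqrt2\},\quad 1\le j\le6.
\]
For the Hermitian form of signature $(+,+,-)$, their polar vectors are $v=(1,-i,0)$ and $v_j=(\cos\theta_j,\sin\theta_j,1/\sqrt2)$. Two distinct lines with polar vectors $u,u'$ meet in the ball exactly when $|\langle u,u'\rangle|^2<\langle u,u\rangle\langle u',u'\rangle$, and they are orthogonal exactly when $\langle u,u'\rangle=0$. We have
\[
\langle v_j,v_k\rangle=\cos(\theta_j-\theta_k)-\tfrac12,\qquad\langle v,v\rangle=2,\qquad|\langle v,v_j\rangle|=1.
\]
It follows that $H_j$ and $H_k$ are orthogonal if $j-k\equiv\pm1\pmod 6$, and that all other pairs among the seven lines are disjoint.

The real points of $H_1,\dots,H_6$ cut out a regular hexagon in $\BB^2\cap\RR^2$, centred at the origin. The function $x+iy$ has winding number one along its boundary, so Proposition~\ref{pro:cycle} applies.
\end{proof}

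For a lattice we find the required loop close to the sphere at infinity.

\begin{proof}[Proof of Theorem~\ref{teo:lattice}]
Let $\Gamma$ be the lattice. Choose a $\Gamma$-invariant, locally finite family of open horoballs with disjoint closures in $\BB^n$, such that $\Gamma$ acts cocompactly on their complement $T$. The family is empty if $\Gamma$ is cocompact.

Fix $H\in\calA$. The complex geodesics orthogonal to $H$ have pairwise disjoint closures, and there are only countably many horoballs and hyperplanes. So we can find a point of $H$ lying on no other hyperplane, such that the closure of the orthogonal geodesic through it contains no centre of a horoball. Move this point to the origin, and choose coordinates $(z',z_n)$ with $H=\{z_n=0\}$.

Every other member of $\calA$ that meets $H$ is orthogonal to it, and hence has an equation not involving $z_n$. If such a hyperplane contains $(z',z_n)$, it also contains $(z',0)$. By local finiteness there is thus an $\eta\in(0,1/10)$ such that
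\begin{equation}\label{equ:avoid}
\text{every member of $\calA$ containing a point with $|z'|<3\eta$ and $z_n\ne0$ is disjoint from $H$.}
\end{equation}

Consider the circle $c_R(\theta)=(0,Re^{i\theta})$ for $R<1$. The horoballs are disjoint, so only finitely many have Euclidean diameter at least $\eta$. The Euclidean closures of these miss the circle $c_1$, and hence they miss $c_R$ for $R$ close to $1$. Horospheres are path connected. We may therefore replace the arcs of $c_R$ inside horoballs by paths on their boundaries. This gives a loop $c_R'$ in $T$ that is pointwise within Euclidean distance $\eta$ of $c_R$. As $R\to1$, the loops $c_R'$ leave every compact subset of the ball.

We next move $c_R'$ into $\calH$. Fix $o\in\calH$ and a constant $C$ such that every point of $T$ is within hyperbolic distance $C$ of the orbit $\Gamma o$. Only finitely many $g\in\Gamma$ satisfy $d(o,go)\le2C+1$. Since $\calH$ is a connected, locally finite union of convex sets, for each such $g$ we can join $o$ to $go$ by finitely many segments, each lying in a hyperplane of $\calA$.

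Divide $c_R'$ into arcs of hyperbolic diameter at most $1$, replace the division points by orbit points within distance $C$, and join consecutive ones by translates of the chosen paths. The result is a loop $\lambda$ made of segments in hyperplanes. Suitably parametrized, it is within a hyperbolic distance of $c_R'$ that is bounded independently of $R$. Hyperbolic balls of fixed radius have Euclidean diameter tending to zero at the boundary. So for $R$ close to $1$ the loop $\lambda$ is pointwise within Euclidean distance $2\eta$ of $c_R$.

Consequently $z_n$ has no zero on $\lambda$ and has winding number one along it. By \eqref{equ:avoid}, all hyperplanes used by $\lambda$ are disjoint from $H$. Proposition~\ref{pro:cycle} now shows that all subgroups of finite index in $K$ are obstructed, and by Lemma~\ref{lem:graph} they are not graph groups. Finally, $H^2(K,\QQ)\to H^2(M,\QQ)$ is injective. The Massey product therefore does not contain zero on $M$ either, and $M$ is not formal.
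\end{proof}

\section{The moduli space of cubic surfaces}\label{sec:cubic}

In the previous section we had no control over the element $w$ beyond its winding number. For cubic surfaces we can arrange that $w$ is a power of a meridian, and this is what Theorem~\ref{teo:cubic} requires. We use the following facts from \cite{ACT,Lib,Loo}, which are also collected in \cite[\S\S2--3]{BFJS}.

\begin{itemize}
\item[(a)] A meridian $\tau\in\pi_1^{\rm orb}(\calC)$ of the discriminant maps to a complex reflection of order six in $\Gamma$. Its mirror $H(\tau)$ belongs to the arrangement, and $\tau^6\in K_{\rm cub}$ is a meridian of $H(\tau)$. All meridians of the discriminant are conjugate.
\item[(b)] The monodromy action on the $27$ lines factors through a surjection $\Gamma\to W(E_6)$.
\item[(c)] There is a homomorphism from the Artin group of type $E_6$ to $\pi_1^{\rm orb}(\calC)$. It takes the standard generators to meridians of the discriminant, whose images in $W(E_6)$ are the simple reflections.
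\end{itemize}

A subdiagram of type $A_4$ thus provides meridians $s_1,s_2,s_3,s_4$ that satisfy the relations of the braid group on five strands.

\begin{lem}\label{lem:disjoint}
If $g\in\pi_1^{\rm orb}(\calC)$ commutes with $s_1$, then $H(gs_2g^{-1})$ is disjoint from $H(s_1)$.
\end{lem}

\begin{proof}
Since $g$ preserves $H(s_1)$, it suffices to treat $g=1$. If the two mirrors met, they would be equal or orthogonal, and the images of $s_1$ and $s_2$ in $\Gamma$ would commute. Their images in $W(E_6)$ are adjacent simple reflections, which do not commute.
\end{proof}

Put $u=s_3^{-1}s_4s_3=s_4s_3s_4^{-1}$, and define
\begin{equation}\label{equ:abcd}
a=s_2,\qquad d=s_1s_2s_1^{-1}=s_2^{-1}s_1s_2,\qquad b=s_3^{-1}ds_3,\qquad c=s_2^{-1}us_2.
\end{equation}

\begin{lem}\label{lem:braid}
We have $[a,b]=[b,c]=[c,d]=1$. Each of $a,b,c$ is conjugate to $s_2$ by an element that commutes with $s_1$.
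\end{lem}

\begin{proof}
The braid relations give $b=(s_1s_2)s_3(s_1s_2)^{-1}$ and $a=(s_1s_2)s_1(s_1s_2)^{-1}$, so $[a,b]=1$. Since $d$ commutes with $s_4$, conjugating by $s_3$ shows that $b$ commutes with $u$. It also commutes with $s_2=a$, and hence with $c$. Since $s_1$ commutes with $u$, conjugating by $s_2$ shows that $d$ commutes with $c$.

For the second claim, $b$ is the conjugate of $s_2$ by $s_3^{-1}s_1$. Conjugating the braid relation between $s_2$ and $s_3$ by $s_4$ gives $us_2u=s_2us_2$, and therefore $c=us_2u^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:cubic}]
Let $K'$ be a subgroup as in the statement, and choose $N\ge1$ with $w=s_1^{6N}\in K'$. For $j\ge0$ set
\[
x_{3j}=s_1^jas_1^{-j},\qquad x_{3j+1}=s_1^jbs_1^{-j},\qquad x_{3j+2}=s_1^jcs_1^{-j}.
\]
Since $x_{3j+3}=s_1^jds_1^{-j}$, Lemma~\ref{lem:braid} shows that consecutive $x_i$ commute. For $r=18N$ we have $x_r=wx_0w^{-1}$. By Lemmas \ref{lem:disjoint} and \ref{lem:braid}, every $H(x_i)$ is disjoint from $H(s_1)$.

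Choose $e\ge1$ such that $a_i=x_i^{6e}$ lies in $K'$ for $0\le i\le r$. Let $\chi=\chi_{H(s_1)}$, and let $\psi$ be the sum of the $\chi_H$ over the distinct hyperplanes $H$ among $H(x_0),\dots,H(x_r)$. Then
\[
\chi(a_i)=0,\qquad\psi(a_i)=e,\qquad\chi(w)=N.
\]
Thus $a_0,\dots,a_r,w$ is a twisted chain in $K'$. We have $\chi\cup\psi=0$ by Lemma~\ref{lem:cup}, and so $K'$ is obstructed by Proposition~\ref{pro:chain}. The last assertion of the theorem follows from Lemma~\ref{lem:graph}.
\end{proof}

\section{Residual properties}\label{sec:residual}

In this section $\calA$ is an arbitrary orthogonal arrangement. For a subgroup $K'\subset K$, let $Q(K')$ be the metric completion of the corresponding cover of $M$. It maps to $\BB^n$, and $Q(K)=\BB^n$.

Let $q\in Q(K')$ lie over a point on exactly $k$ hyperplanes, and let $U$ be a small ball about that point. Near $q$, the space $Q(K')$ is the completion of a connected cover of $U\cap M$, which corresponds to a subgroup of $\pi_1(U\cap M)=\ZZ^k$. We call $Q(K')$ \emph{standard} if for every $q$ this subgroup has the form $d_1\ZZ\oplus\dots\oplus d_k\ZZ$, with integers $d_i\ge0$. We refer to the $d_i$ as the \emph{orders} at $q$, where $d_i=0$ means infinite branching. We need the following result of Allcock \cite[\S3]{All}.

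\begin{teo}[Allcock]\label{teo:allcock}
Every standard cover $Q(K')$ is locally $\operatorname{CAT}(0)$.
\end{teo}

By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, a simply connected standard cover is $\operatorname{CAT}(0)$. We also record two properties of the local models.

First, the preimage near $q$ of each of the $k$ hyperplanes is the fixed set of a lifted rotation. It is therefore locally convex. We call it a \emph{branch} at $q$.

Second, move the image of $q$ to the origin. There the complex hyperbolic metric agrees with the Euclidean one to first order, and geodesics through the origin are straight. So the tangent cone at $q$ is the product of $\CC^{n-k}$ with $k$ flat cones of angles $2\pi d_i$, the angle being infinite if $d_i=0$. Consider two unit directions with components $v,v'$ in $\CC^{n-k}$, and with radii $r_i,r_i'$ and angular distance $\delta_i$ in the $i$-th cone. The angle between them is given by
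\begin{equation}\label{equ:angle}
\cos\angle=\operatorname{Re}\langle v,v'\rangle+\sum_{i=1}^kr_ir_i'\cos\big(\min(\pi,\delta_i)\big).
\end{equation}

The key point is that the order along a single branch can be raised without losing simple connectivity.

\begin{lem}\label{lem:step}
Let $K'\subset K$ have finite index, and suppose that $Q=Q(K')$ is standard and $\operatorname{CAT}(0)$. Let $L\subset Q$ be a connected component of the preimage of a hyperplane of $\calA$, and let $m\ge1$. Then there is a normal subgroup $K''\subset K'$ with $K'/K''\cong\ZZ/m$ such that $Q(K'')$ is standard and $\operatorname{CAT}(0)$. The orders along $L$ are multiplied by $m$, and all other orders are unchanged.
\end{lem}

\begin{proof}
All orders on $Q$ are positive. Hence $Q$ is a complex manifold, with local coordinates $z_i^{1/d_i}$, and $L$ is a closed smooth divisor. Since $Q$ is contractible,
\[
H^1(Q\setminus L,\ZZ)\cong H^2(Q,Q\setminus L;\ZZ)\cong H^0(L,\ZZ)=\ZZ.
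\]
A generator takes the value $1$ on a meridian of $L$, and vanishes on the meridians of all other branches. It defines a surjection $K'\to\ZZ/m$, and we let $K''$ be the kernel. Then $Q''=Q(K'')$ is the $m$-fold cyclic cover of $Q$ branched along $L$. It is standard, with the stated orders.

It remains to show that $Q''$ is simply connected. The set $L$ is closed, connected and locally convex in a $\operatorname{CAT}(0)$ space, and hence convex \cite[II.4.14]{BH}. Let $h_t$, $0\le t\le1$, be the deformation retraction of $Q$ onto $L$ along shortest geodesics. For $t<1$ it maps $Q\setminus L$ to itself, so it lifts to the unbranched cover of $Q\setminus L$. The map $Q''\to Q$ is proper and is one-to-one over $L$. The lift therefore extends continuously over $L$ and to $t=1$. Thus $Q''$ deformation retracts onto the contractible set $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:residual}]
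The homomorphisms $\chi_H$ show that the local groups $\pi_1(U\cap M)$ inject into $K$. Hence $Y=Q(\{1\})$ is standard, with all orders equal to zero, and it is complete and locally $\operatorname{CAT}(0)$.

Let $1\ne g\in K$, and let $y\in Y$ lie over $M$, so that $gy\ne y$. By the Cartan--Hadamard theorem there is a local geodesic $\gamma$ in $Y$ from $y$ to $gy$.

Cover $\gamma$ by finitely many short arcs lying in convex local models. Each of the at most $n$ branches of such a model is convex, so it meets the arc in a connected set. We can therefore cut $\gamma$ at finitely many points $q_1,\dots,q_s$ into pieces, such that the interior of each piece lies in a single stratum. A stratum of $Y$ maps locally isometrically to a totally geodesic submanifold of $\BB^n$. So each piece projects to a geodesic of the same length in $\BB^n$. The maps $Y\to Q(K')\to\BB^n$ do not increase distances, and hence each piece also projects to a geodesic in every $Q(K')$.

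At each $q_j$ the incoming and outgoing pieces make the angle $\pi$. Choose $N$ such that $\pi p^N$ exceeds all of the finitely many angular distances $\delta_i$ that occur in \eqref{equ:angle} at these points. Starting from $\BB^n$, apply Lemma~\ref{lem:step} with $m=p^N$ once for each branch at each $q_j$. At every step, $L$ is the component containing the image of that branch in the cover constructed so far.

We arrive at a subgroup $K'$ for which $Q(K')$ is $\operatorname{CAT}(0)$, and for which all orders at the images of the $q_j$ are at least $p^N$. Each cone angle there is larger than $2\delta_i$, so the angular distances $\delta_i$ are the same as in $Y$. By \eqref{equ:angle}, consecutive pieces of the image of $\gamma$ still make the angle $\pi$. This image is therefore a non-constant geodesic in a $\operatorname{CAT}(0)$ space, and its endpoints are distinct. It follows that $g\notin K'$.

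By construction, $K'$ is joined to $K$ by a finite chain of subgroups, each normal of $p$-power index in the next. The normal core of such a subgroup has $p$-power index in $K$. This gives a finite $p$-group quotient of $K$ in which $g$ is non-trivial.
\end{proof}

\end{document}
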